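\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\dU}{d_{\mathrm U}}
\newcommand{\dI}{d_{\mathrm I}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{The Universal Reeb Distance:\\ NP-Complete for Graphs, Undecidable for Spaces}
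\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the stable distances between Reeb graphs there is a largest one, the universal or edit distance. Its definition is an infimum over auxiliary spaces of unbounded complexity. We show that the infimum is attained by a union of quadratically many convex polygons, that it equals a difference or half a difference of two critical values, and that its decision problem is NP-complete. For Reeb spaces of piecewise linear maps to $\R^d$, the distance can be computed to any precision, but for a fixed large~$d$ it is undecidable whether it is at most~$1$. The interleaving distance stays within a factor of five of it, in every dimension and without any constructibility hypothesis. We also identify arbitrary compact Reeb spaces with cosheaves of Stone spaces, and we determine the completion of the space of Reeb graphs. On a manifold of dimension at least three, the universal distance is the exact cost of perturbing a given function to have a prescribed Reeb graph without short cycles.
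\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Purpose}

The Reeb graph of a real-valued function records the connected components of its levelsets. The Reeb space \cite{EHP} does the same for a map to~$\R^d$. When the function comes from measurements, one wants to compare these summaries by a distance that is \emph{stable}: two functions on one domain that differ by at most~$\e$ should have summaries at distance at most~$\e$. De Silva, Munch and Patel \cite{dSMP} built such a distance, the interleaving distance, by identifying Reeb graphs with constructible cosheaves. They closed with questions about computation, higher dimensions, non-constructible objects and simplification.

Stability is an upper bound, so the most informative stable distance is the largest one. Bauer, Landi and M\'emoli \cite{BLM} constructed this \emph{universal distance} for Reeb graphs and proved that it is an edit distance. They asked whether the infimum defining it is attained, whether its value lies in a finite set determined by the critical values, what its computational complexity is, whether it changes if non-triangulable domains are admitted, and what happens for Reeb spaces. An interleaving of Reeb graphs is a finite object that can be guessed and checked. The definition of the universal distance offers no such certificate, and to our knowledge no algorithm for it, however slow, has been given for graphs with cycles.

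Our main results decide when this distance can be computed.
\begin{itemize}
\item
For Reeb graphs the infimum is attained by a polyhedron of quadratic size. Its value is a difference or half a difference of critical values, and its decision problem is NP-complete (Theorems \ref{thm:normal} and~\ref{thm:NP}).

\item
For Reeb spaces of piecewise linear maps to~$\R^d$, the distance is the same whether or not non-triangulable domains are admitted, and it can be computed to any precision (Theorem~\ref{thm:approx}).

\item
For $d\ge 45$, no algorithm decides whether it is at most~$1$, and the infimum need not be attained by any polyhedron (Theorem~\ref{thm:undecidable} and Corollary~\ref{cor:wild}).
\end{itemize}
The last result forces us to leave the constructible world, even for piecewise linear input. We therefore develop the theory for all continuous maps on compact metrizable spaces. This has three further consequences.
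\begin{itemize}
\item
Reeb spaces are equivalent to cosheaves of Stone spaces, as proposed in \cite[Section~6]{dSMP} (Theorem~\ref{thm:equiv}). The locally connected ones form the completion of the space of graphs (Theorem~\ref{thm:complete}).

\item
No stable distance exceeds five times the interleaving distance, whatever the dimension (Theorem~\ref{thm:five}).

\item
On a manifold of dimension at least three, a given function can be perturbed to have any prescribed Reeb graph without short cycles, at a cost arbitrarily close to the universal distance (Theorem~\ref{thm:realize}).
\end{itemize}
We do not settle exact computability for $2\le d\le 44$.

\medskip
{\bf Antecedents.}
Edit distances for Reeb graphs of surfaces were studied by Di Fabio and Landi \cite{DFL}; see \cite{BCLM} for a survey of Reeb graph metrics. The closest algorithmic work is that of Buchin, Ophelders and Speckmann \cite{BOS}. They compare contour \emph{trees} using relations with connected fibers, which we call couplings, and prove that the resulting problem is NP-complete. For graphs, our contribution is therefore the upper bound and the description of the optimum. Our short hardness proof follows the partition reductions of \cite{AFNSW,BOS}. The simulation of machines by piecewise affine maps, used in the undecidability proof, is classical \cite{KCG}.

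Bauer, Munch and Wang \cite{BMW} proved the first equivalence of Reeb graph metrics up to constants. The factor five for Reeb graphs, and its sharpness, are due to Bauer, Bjerkevik and Fluhr \cite{BBF}; Theorem~\ref{thm:five} adapts their idea of enlarging an interleaving to a relation with connected fibers. Interleavings of Reeb spaces were introduced by Munch and Wang \cite{MW}. A version for arbitrary $\R$-spaces is studied in \cite{BBS}.

The equivalence theorem is a counterpart of Funk's theory of display locales \cite{Funk}, and a concrete relative of Johnstone's description of entire geometric morphisms \cite{Joh}. We claim only the formulation on boxes and a direct proof. Making the fibers of a map connected by adding tubes is an old technique of geometric topology \cite{Walsh,BFM}. What we add is the exact metric control.

\subsection{Reeb spaces and couplings}

We give $\R^d$ the maximum norm. An {\bf $\R^d$-space} is a compact metrizable space $\X$ with a continuous map $f:\X\to\R^d$; we often call it simply~$f$. It is a {\bf Reeb space} if the fibers of $f$ are totally disconnected. Collapsing each connected component of each fiber turns any $\R^d$-space $f$ into a Reeb space $\RR f$. Morphisms are continuous maps over~$\R^d$.

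A {\bf graph} is an $\R^d$-space in which $\X$ is a finite graph, each edge has two distinct endpoints, and $f$ is affine on each edge. Parallel edges are allowed. The Reeb space of a graph is a graph. When $d=1$, the graphs that are Reeb spaces are the Reeb graphs of~\cite{dSMP}.

For a relation $Z\subseteq\X\times\Y$ and $A\subseteq\X$, write $Z(A)$ for the set of points related to some point of~$A$, and define $Z^{-1}(B)$ symmetrically. The sets $Z(x)$ are the \emph{columns} of $Z$ and the sets $Z^{-1}(y)$ are its \emph{rows}.

\begin{defn}
A {\bf coupling} of $(\X,f)$ and $(\Y,g)$ is a closed set $Z\subseteq\X\times\Y$ whose rows and columns are all nonempty and connected. Its \emph{cost} is $\max_{(x,y)\in Z}\|f(x)-g(y)\|$. The {\bf universal distance} $\dU(f,g)\in[0,\infty]$ is the infimum of the costs of couplings.
\end{defn}

In \cite{BL M} the infimum is taken over compact polyhedra with piecewise linear surjections onto $\X$ and $\Y$ having connected fibers. The image of such a polyhedron in $\X\times\Y$ is a polyhedral coupling of the same cost, and every polyhedral coupling is such a polyhedron. In the same way, arbitrary compact domains correspond to arbitrary couplings. Theorem~\ref{thm:approx} shows that the two infima agree.

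\subsection{Continuum theory}

A \emph{continuum} is a nonempty compact connected space. We use the following classical facts about compact metrizable spaces \cite{Nadler,Whyburn}.
\begin{itemize}
\item
The nonempty closed subsets form a compact space in the Hausdorff metric. Hausdorff limits and inverse limits of continua are continua.
\item
A space is locally connected if and only if it is a finite union of continua of arbitrarily small diameter (Sierpi\'nski).
\item
The quotient $\RR f$ is compact and metrizable, with totally disconnected fibers (monotone--light factorization). In particular the space $\overline\pi_0\X$ of connected components is totally disconnected.
\item
A continuum in a finite graph is path-connected and meets each edge in at most two intervals.
\end{itemize}

\subsection{Road map}

Section~\ref{sec:geometric} establishes three elementary principles about couplings. Section~\ref{sec:cosheaf} proves the equivalence of categories. Section~\ref{sec:converse} converts interleavings into couplings, and couplings into functions. The computational results are in Section~\ref{sec:algorithms}, which depends only on Section~\ref{sec:geometric}.

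\section{The geometric side}
\label{sec:geometric}

\subsection{Couplings}

\begin{lemma}[connectedness principle]
\label{lem:conn}
Let $Z\subseteq\X\times\Y$ be closed, with nonempty connected columns. If $A\subseteq\X$ is connected, then so are $Z\cap(A\times\Y)$ and $Z(A)$.
\end{lemma}

\begin{proof}
The projection $Z\cap(A\times\Y)\to A$ is a closed surjection with connected fibers. A partition of its domain into two closed sets therefore descends to~$A$. The set $Z(A)$ is a continuous image of that domain.
\end{proof}

\begin{prop}
\label{prop:universal}
The function $\dU$ is an extended pseudometric with $\dU(f,\RR f)=0$. It is the largest distance on Reeb spaces satisfying $\dU(\RR f,\RR g)\le\|f-g\|_\infty$ whenever $f,g$ have the same domain.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:conn}, a composite of couplings is a coupling, and its cost is at most the sum of their costs. The graph of the quotient map couples $f$ to $\RR f$ at cost zero. The diagonal gives stability.

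Conversely, let $Z$ couple two Reeb spaces $f$ and~$g$, and pull both maps back to~$Z$. The components of the fibers of the first pullback are exactly the fibers of $Z\to\X$, so its Reeb space is~$f$. Likewise the second has Reeb space~$g$. Any stable distance between $f$ and $g$ is thus at most the cost of~$Z$.
\end{proof}

\begin{lemma}[limit principle]
\label{lem:limit}
If $\X$ and $\Y$ are locally connected, then a Hausdorff limit of couplings is a coupling. In particular $\dU(f,g)$ is attained when it is finite.
\end{lemma}

\begin{proof}
Let $Z_k\to Z$. The columns of $Z$ are nonempty by compactness. Suppose $Z(x)$ lies in the union $O$ of two disjoint open sets and meets both. Since $Z$ is closed, $x$ has a compact connected neighborhood $A$ with $Z(A)\subseteq O$. Then $Z$ misses the compact set $A\times(\Y\setminus O)$, and so does $Z_k$ for large~$k$. Since $A$ is a neighborhood of~$x$, the set $Z_k(A)$ also meets both open sets for large~$k$. This contradicts Lemma~\ref{lem:conn}. Rows are symmetric, and the cost is continuous in the Hausdorff metric.
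\end{proof}

\subsection{Approximation by graphs}

\begin{lemma}[graph principle]
\label{lem:graph}
Suppose $\X$ is a finite union of continua $A_i$ with $\diam f(A_i)\le\delta$. Let $\Y$ be the graph with a vertex $v_i$ for each $A_i$ and an edge for each intersecting pair. Choose $g(v_i)\in f(A_i)$ and extend affinely. Then
\[
Z=\bigcup_i A_i\times\mathrm{St}(v_i)
\]
is a coupling of cost at most $2\delta$, where $\mathrm{St}$ denotes the closed star.
\end{lemma}

\begin{proof}
A column is a union of stars of pairwise adjacent vertices. The row over an interior point of the edge $v_iv_j$ is $A_i\cup A_j$. The row over $v_i$ is the union of the sets $A_j$ that meet~$A_i$. All of these are connected. If $x\in A_i$, then $f(x)$ is within $2\delta$ of the value of $g$ at every vertex of $\mathrm{St}(v_i)$.
\end{proof}

\begin{thm}
\label{thm:complete}
The isomorphism classes of locally connected Reeb spaces over $\R^d$ form a complete extended metric space under~$\dU$. The graphs are dense in it.
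\end{thm}

\begin{proof}
Density follows from the graph principle. If $\dU(f,g)=0$, the limit principle gives a coupling of cost zero. Its rows and columns are continua inside fibers, hence points. It is therefore the graph of an isomorphism.

For completeness, it suffices to treat a sequence $(\X_k,f_k)$ with couplings $Z_k\subseteq\X_k\times\X_{k+1}$ of cost at most~$2^{-k}$. Let
\[
T=\{(x_k)\in\textstyle\prod_k\X_k \mid (x_k,x_{k+1})\in Z_k\text{ for all }k\}.
\]
Each projection $T\to\X_k$ has nonempty connected fibers: add one coordinate at a time using Lemma~\ref{lem:conn}, then take the inverse limit. The pullbacks of the $f_k$ converge uniformly on~$T$. Let $(\X,f)$ be the Reeb space of the limit. Then $\dU(f,f_k)\le2^{1-k}$.

It remains to see that $\X$ is locally connected. Cover $\X_k$ by finitely many continua with small image, and carry them to $\X$ by a coupling of small cost. This covers $\X$ by finitely many continua whose images under $f$ are as small as we like. Such continua are themselves uniformly small, since otherwise a Hausdorff limit of them would be a nontrivial continuum in a fiber of~$f$. Sierpi\'nski's criterion now applies.
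\end{proof}

\section{The cosheaf side}
\label{sec:cosheaf}

\subsection{The category of Stone cosheaves}

A \emph{box} in $\R^d$ is a product of nonempty compact intervals; points are boxes. We write $I^\e$ for the closed $\e$-neighborhood of a box~$I$. A \emph{Stone space} will mean a totally disconnected compact metrizable space. By Stone duality \cite{JohStone}, passing to clopen sets identifies these spaces, contravariantly, with countable Boolean algebras.

\begin{defn}
A {\bf Stone cosheaf} is a functor $\F$ from boxes and inclusions to Stone spaces, with the following properties.
\begin{itemize}
\item
\emph{Gluing.} If a coordinate hyperplane cuts $I$ into boxes $I_1,I_2$, then $\F(I)$ is the pushout of $\F(I_1)\leftarrow\F(I_1\cap I_2)\to\F(I_2)$ in Stone spaces.
\item
\emph{Continuity.} If $I_1\supseteq I_2\supseteq\cdots$, then $\F(\bigcap I_k)=\varprojlim\F(I_k)$.
\item
\emph{Bounded support.} The points $v$ with $\F(v)\ne\emptyset$ form a bounded set.
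\end{itemize}
Morphisms are natural transformations.
\end{defn}

Let $\F^*(I)$ be the algebra of clopen subsets of $\F(I)$. Gluing says that elements of $\F^*(I_1)$ and $\F^*(I_2)$ that agree on $I_1\cap I_2$ come from a unique element of $\F^*(I)$. Continuity says that $\F^*(\bigcap I_k)=\varinjlim\F^*(I_k)$.

For an $\R^d$-space $f$, put $\CC(f)(I)=\overline\pi_0f^{-1}(I)$. Its dual algebra consists of the clopen subsets of $f^{-1}(I)$. Gluing is then evident, and continuity follows from compactness. So $\CC(f)$ is a Stone cosheaf. By Lemma~\ref{lem:conn}, a surjective morphism with connected fibers induces an isomorphism of these cosheaves. In particular $\CC(f)\cong\CC(\RR f)$.

\begin{lemma}
\label{lem:stalk}
A morphism $\F\to\G$ of Stone cosheaves that is an isomorphism at every point is an isomorphism.
\end{lemma}

\begin{proof}
Consider $\G^*(I)\to\F^*(I)$. Two elements with the same image agree at each point of $I$, hence near it by continuity. They therefore agree on every cell of a fine grid on~$I$, and are equal by gluing. This proves injectivity for all boxes.

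Similarly, an element of $\F^*(I)$ has a preimage on each cell of a fine grid. Reassemble $I$ from these cells by undoing one cut at a time. At each step the two preimages agree on the common face, by injectivity, so they glue.
\end{proof}

\subsection{Equivalence of categories}

\begin{thm}
\label{thm:equiv}
The functor $\CC$ is an equivalence from Reeb spaces over $\R^d$ to Stone cosheaves.
\end{thm}

\begin{proof}
Given $\F$, let $\X$ be the disjoint union of the sets $\F(v)$, with projection $f:\X\to\R^d$. The structure maps give functions $\theta_I:f^{-1}(I)\to\F(I)$. Give $\X$ the topology generated by the sets
\[
f^{-1}(\operatorname{int}I)\cap\theta_I^{-1}(c),\qquad c\in\F^*(I).
\]
Then $f$ is continuous, and $\X$ is Hausdorff by continuity of~$\F$. Rational boxes generate the same topology, so it is second countable.

To prove compactness, take an ultrafilter on~$\X$. Its image under $f$ converges to some~$v$. For each $r>0$ its image in $\F(v^r)$ converges. These limits are compatible, so they define a point of~$\F(v)$, and the ultrafilter converges to that point. Thus $\DD(\F)=(\X,f)$ is an $\R^d$-space, and it is clearly functorial in~$\F$.

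Each $\theta_I$ is continuous, because its composite with $\F(I)\to\F(I^r)$ is continuous for every $r>0$. In particular $\theta_v$ is a homeomorphism, so $\DD(\F)$ is a Reeb space. The maps $\theta_I$ induce a natural morphism $\CC\DD(\F)\to\F$, which is an isomorphism by Lemma~\ref{lem:stalk}. Finally, for a Reeb space $f$, the tautological bijection $f\to\DD\CC(f)$ is natural and continuous, hence an isomorphism.
\end{proof}

\section{The converse of stability}
\label{sec:converse}

\subsection{From interleavings to couplings}

An {\bf $\e$-interleaving} of Stone cosheaves consists of natural families of continuous maps $\phi_I:\F(I)\to\G(I^\e)$ and $\psi_I:\G(I)\to\F(I^\e)$, such that $\psi_{I^\e}\phi_I$ and $\phi_{I^\e}\psi_I$ are the structure maps for $I\subseteq I^{2\e}$. Let $\dI(f,g)$ be the infimum of the $\e$ for which $\CC(f)$ and $\CC(g)$ are $\e$-interleaved.

\begin{rmk}
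For Reeb graphs this is the distance of \cite{dSMP}, which uses open intervals. An interleaving on compact intervals gives one on open intervals by taking direct limits. In the other direction, the inclusions $I\subseteq\operatorname{int}I^\delta\subseteq I^\delta$ turn an $\e$-interleaving on open intervals into an $(\e+\delta)$-interleaving on compact ones.
\end{rmk}

\begin{thm}
\label{thm:five}
For every $d$ and all $\R^d$-spaces $f,g$,
\[
\dI(f,g)\le\dU(f,g)\le5\,\dI(f,g).
\]
\end{thm}

The constant cannot be lowered, already for Reeb graphs \cite{BBF}.

\begin{proof}
Given a coupling of cost $\e$, pull $f$ and $g$ back to it. This does not change their cosheaves, and inclusions of preimages give an $\e$-interleaving.

Conversely, let $\phi,\psi$ be an $\e$-interleaving of $\F=\CC(f)$ and $\G=\CC(g)$. Write $[x]$ for the component containing~$x$. For $x\in\X$, let $R(x)$ be the component $\phi_{f(x)}[x]$ of $g^{-1}(f(x)^\e)$. Define $S(y)\subseteq\X$ in the same way from~$\psi$.

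The relation $R$ is closed. Indeed, suppose $y_k\in R(x_k)$ and $(x_k,y_k)\to(x,y)$, and let $I=f(x)^r$ with $r>0$. Naturality gives $\phi_I[x_k]=[y_k]$ in $\G(I^\e)$ for large~$k$. Hence $\phi_I[x]=[y]$. Letting $r\to0$ gives $y\in R(x)$, by continuity of~$\G$. Likewise $S$ is closed.

Let $E_\X$ relate two points of $\X$ when they lie in a continuum $A$ with $\diam f(A)\le4\e$. This relation is closed, reflexive and symmetric, and it has connected columns. Define $E_\Y$ similarly, and set
\[
Z=\{(x,y)\mid y\in R(E_\X(x))\ \text{ or }\ x\in S(E_\Y(y))\}.
\]
This set is closed, and $\|f(x)-g(y)\|\le5\e$ on it. Its row over $y$ is
\[
S(E_\Y(y))\ \cup\bigcup_{x'\,:\,y\in R(x')}E_\X(x').
\]
The first term is connected by Lemma~\ref{lem:conn}, and it contains the nonempty set $S(y)$. If $y\in R(x')$, then naturality and the interleaving identity place $S(y)$ in the component of $x'$ in $f^{-1}(f(x')^{2\e})$. So each connected set $E_\X(x')$ contains $S(y)$ as well, and the row is connected. Columns are symmetric.
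\end{proof}

Together with Theorem~\ref{thm:complete}, this identifies the completion of the space of Reeb graphs under the interleaving distance: its points are the locally connected Reeb spaces over~$\R$.

\subsection{From couplings to functions}

Proposition~\ref{prop:universal} realizes the distance on a domain built for the purpose. In applications, the domain and one of the functions are given. The next theorem shows that this usually costs nothing.

\begin{thm}
\label{thm:realize}
Let $\M$ be a compact smooth manifold of dimension at least three, possibly with boundary, and let $f:\M\to\R^d$ be continuous. Let the graph $(\Y,g)$ be a Reeb space with $\e=\dU(f,g)<\infty$. Suppose $\diam g(C)>2\e$ for every cycle $C\subseteq\Y$. Then
\[
\inf\{\|f-f'\|_\infty \mid f':\M\to\R^d\text{ continuous},\ \RR f'\cong g\}=\e.
\]
\end{thm}

For trees the hypothesis on cycles is empty. In general it cannot be dropped, since a Reeb graph of a function on a ball has no cycles.

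\begin{proof}
Stability gives the inequality $\ge$. A coupling matches components bijectively, so for the other inequality we may assume $\M$ and $\Y$ are connected. The case where $\Y$ is a point is trivial. Let $Z$ be a coupling of cost~$\e$, and take $\delta>0$ so small that $\diam g(C)>2\e+2\delta$ for every cycle~$C$.

\medskip
{\it Step 1: Permitted labels.}
Subdivide $\Y$ so that $g$ varies by at most $\delta/2$ on each edge. Fix a Riemannian metric and $\rho>0$ such that $f$ differs by at most $\delta/2$ at points closer than~$\rho$. For a closed edge $e$, let $U_e$ be the open $\rho$-neighborhood of $Z^{-1}(e)$. For a vertex $v$, let $U_v=\bigcup_{e\ni v}U_e$. These open sets are connected.

Let $T(x)$ be the union of the edges $e$ with $x\in U_e$. These are the edges meeting the connected set $Z(B(x,\rho))$, so $T(x)$ is connected. On $T(x)$ the map $g$ stays within $\e+\delta$ of $f(x)$, so $T(x)$ is a tree. Also $T(x')\supseteq T(x)$ for $x'$ near~$x$.

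\medskip
{\it Step 2: Partitions.}
A \emph{partition} is a finite family of disjoint, compact, connected, neatly embedded hypersurfaces, called walls, together with a labelling. Walls are labelled by edges. The components of the complement, called chambers, are labelled by vertices. The two sides of a wall must carry the two endpoints of its label, and a wall or chamber labelled $c$ must lie in~$U_c$.

Partitions exist. Triangulate $\M$ with simplices $\sigma$ of diameter less than~$\rho$. Each $Z(\sigma)$ is a continuum in a tree, hence contractible. Induction over skeleta gives a map $\M\to\Y$ carrying each $\sigma$ into $Z(\sigma)$. Perturb it within open edges to be transverse to their midpoints, and take the components of the preimages of the midpoints as walls.

We can also make every label occur. Given $e$, pick an interior point $x\in U_e$ of a chamber. Take a path in $T(x)$ that starts at the label of this chamber and ends by crossing~$e$. Insert small concentric spheres around $x$, labelled by the edges of that path.

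Among partitions using every label, choose one with the fewest walls and chambers in total. We show that it uses each label exactly once.

\medskip
{\it Step 3: Tubes.}
Let $\gamma\subseteq U_v$ be a smooth embedded arc in the interior of $\M$, transverse to the walls, with both ends in chambers labelled~$v$. Fix a lift $\tilde v$ in the universal cover of~$\Y$. For $x\in\gamma$, lift the label at $x$ to the copy of $T(x)$ through~$\tilde v$. Since $T(x')\supseteq T(x)$ near~$x$, these lifts form an edge path. It begins and ends at~$\tilde v$.

Pair each crossing that leads away from $\tilde v$ with the next crossing of the same lifted edge. The subarcs between paired crossings are nested or disjoint. The subarc belonging to a lift of $e$ lies in~$U_e$, because along it that lift separates $\tilde v$ from the current label, and both lie in the lifted tree $T(x)$.

For each pair, remove small discs from the walls at the two crossings, and join their boundaries by a thin tube around the subarc. When one subarc contains another, give the longer one the thinner tube. Label the core~$v$. Reading outward from the core, the tubes then follow the path in $T(x)$ from $v$ to the old label, and we label the shells between them by its vertices. For thin enough tubes, and after smoothing corners, this is a partition using every label.

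Because $\dim\M\ge3$, removing discs does not disconnect a wall, and removing thin neighborhoods of arcs does not disconnect a chamber. Every tube is attached to an old wall, and every shell opens into an old chamber. So neither count increases. The chambers at the ends of $\gamma$ are merged, and so are the walls at any two paired crossings.

\medskip
{\it Step 4: Each label occurs once.}
If two chambers were labelled $v$, an arc joining them in $U_v$ would contradict minimality.

Suppose two walls are labelled~$e$. There is an arc in $U_e$ whose first and last crossings are on different walls labelled~$e$, and which crosses no such wall in between. Lift its labels as above, using the copies of $T(x)$ through a fixed lift of~$e$. Both crossings lift to that edge, and it is not crossed in between. So the ends of the arc have the same label and the two crossings are paired. Step~3 again contradicts minimality.

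\medskip
{\it Step 5: The function.}
Define $q:\M\to\Y$ by projecting a thin collar of each wall onto its label, and sending the rest of each chamber to its label. Then $q$ is onto, has connected fibers, and satisfies $q(x)\in T(x)$. Hence $f'=gq$ has Reeb space $g$, and $\|f-f'\|_\infty\le\e+\delta$.
\end{proof}

\section{Algorithms}
\label{sec:algorithms}

Inputs in this section are finite graphs or simplicial complexes, with maps that are affine on cells and rational at vertices. For such inputs, $\dU$ is finite exactly when the two spaces have equally many components. Indeed, a coupling matches the components, and conversely the union of the products of matched components is a coupling.

\subsection{Polygonal couplings}

Let $(\X,f)$ and $(\Y,g)$ be graphs with $m$ and $n$ edges. We assume they have no isolated vertices. This is harmless, since attaching an edge on which the map is constant does not change the Reeb space. The product $\X\times\Y$ is then a union of $mn$ closed \emph{squares} $Q=e\times e'$. In each square, the condition $\|f(x)-g(y)\|\le\e$ defines a convex set.

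\begin{thm}
\label{thm:normal}
If $\dU(f,g)\le\e<\infty$, there is a coupling of cost at most $\e$ with the following properties.
\begin{itemize}
\item[(i)]
It is a union of convex polygons, possibly degenerate, with at most eight in each square. Each polygon is the convex hull of at most eight \emph{corners}, which lie on the boundary of its square.
\item[(ii)]
Move the coordinates of the corners within the edges of $\X$ and $\Y$, fixing vertices and weakly preserving their order along each edge. The convex hulls of the moved corners again form a coupling.
\end{itemize}
\end{thm}

\begin{proof}
{\it Step 1: Convexity.}
By the limit principle, a coupling of cost at most $\e$ exists, and the closure of the union of a chain of such couplings is another. Zorn's lemma gives a maximal one,~$Z$.

Let $K$ be a component of $Z\cap Q$. Its projections to $e$ and $e'$ are intervals, so $\conv K$ has the same projections. Each nonempty row or column of $\conv K$ is thus a segment meeting the corresponding row or column of~$Z$. It follows that $Z\cup\conv K$ is a coupling of cost at most~$\e$. By maximality, $K$ is convex.

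\medskip
{\it Step 2: Trimming.}
Replace each $K$ by $K'=\conv(K\cap\partial Q)$, and let $Z'\subseteq Z$ be the union of these sets. Note that $K'\cap\partial Q=K\cap\partial Q$. Each side of $Q$ meets $Z$ in at most two intervals, because rows and columns are continua. Each side meets $K$ in at most one of these intervals. This gives the counts in~(i).

Over a vertex of $\X$, the columns of $Z'$ and $Z$ coincide. Let $x$ be interior to an edge~$e$. We claim that one of the following holds.
\begin{itemize}
\item[(a)]
Every nonempty slice $K'(x)$ contains a vertex of $\Y$, and the vertices and whole edges contained in these slices form a nonempty connected subgraph.
\item[(b)]
Exactly one slice $K'(x)$ is nonempty.
\end{itemize}
Either alternative makes $Z'(x)$ nonempty and connected.

By convexity, the nonempty slices $K(x)$ in $e\times e'$ are exactly the components of $Z(x)\cap e'$. Suppose $Z(x)$ contains a vertex. Since $Z(x)$ is path-connected, each such component contains an endpoint of~$e'$, and the vertices and whole edges in $Z(x)$ form a connected subgraph. The slice $K'(x)$ is an interval containing the same endpoints as $K(x)$. So (a) holds.

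Suppose instead that $Z(x)$ contains no vertex. Then it is a single slice $K(x)$, and we must show that $K'(x)\ne\emptyset$. Let $(x_1,x_2)$ be the largest open interval around $x$, in the interior of~$e$, over which the columns contain no vertex. The part of $Z$ over this interval is connected by Lemma~\ref{lem:conn}, and it avoids the boundaries of all squares. It therefore lies in~$K$. Since $K$ is closed, $K(x_1)$ and $K(x_2)$ are nonempty.

If $x_i$ is a vertex, then $K$ meets $\partial Q$ over~$x_i$. If not, then $Z(x_i)$ contains a vertex, so $K(x_i)$ contains an endpoint of $e'$ by the previous case. Either way $K\cap\partial Q$ has points over both $x_1$ and~$x_2$, and its convex hull has a point over~$x$. So (b) holds. Rows are symmetric, and $Z'$ is a coupling.

\medskip
{\it Step 3: Moving the corners.}
First move the corners by $h\times h'$, where $h$ and $h'$ are homeomorphisms that fix vertices and preserve edges. A polygon meets a side of its square in the convex hull of its corners on that side. Its projection to $e$ is the convex hull of the projections of its corners.

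Consequently, the new column over a vertex is the image under $h'$ of the old one. For interior $x$, a new slice over $h(x)$ is nonempty exactly when the old slice over $x$ is, and it contains the same vertices. So (a) and (b) persist. The same holds for rows, and we have a coupling. A weakly order-preserving move is a limit of such moves, so the limit principle proves~(ii).
\end{proof}

\subsection{Complexity for Reeb graphs}

\begin{thm}
\label{thm:NP}
For graphs over $\R^d$ and rational $\e$, deciding whether $\dU(f,g)\le\e$ is NP-complete, for every $d\ge1$. When $d=1$, a finite distance is one of the numbers
\[
|f(u)-g(v)|,\qquad \tfrac12|f(u)-f(u')|,\qquad \tfrac12|g(v)-g(v')|,
\]
where $u,u'$ are vertices of $\X$ and $v,v'$ are vertices of~$\Y$. In particular, the universal distance between Reeb graphs can be computed exactly.
\end{thm}

\begin{proof}
Take a coupling from Theorem~\ref{thm:normal}. By convexity, its cost is attained at a corner, and this remains true after moving the corners. At least one coordinate of each corner is a vertex. The conditions on the moved corners therefore separate, edge by edge.

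Corners with two vertex coordinates give fixed conditions $\|f(u)-g(v)\|\le\e$. Let $x_1<\dots<x_r$ be the coordinates of corners interior to an edge $e$ of~$\X$. Each corner $(x_i,v)$ confines the new position of $x_i$ to the interval
\[
J_v=\{x\in e\mid\|f(x)-g(v)\|\le\e\}.
\]
If any weakly increasing choice of positions satisfies these conditions, then so does the leftmost one. In that choice each $x_i$ is an endpoint of some~$J_v$. The edges of $\Y$ are treated likewise.

We obtain a certificate of $O(mn)$ polygons with rational corners of polynomial bit length. Its cost is checked at the corners. The intersection pattern of the slices changes only at coordinates of corners and of crossings between sides. So connectedness is checked on one row or column at each such coordinate and one between each consecutive pair. This proves membership in NP.

Now let $d=1$ and start from an optimal coupling. Orient $e$ from $u$ to $u'$, with $f(u)\le f(u')$. A choice of positions on $e$ exists exactly when
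\[
f(u)\le g(v)+\e,\qquad g(v)-\e\le f(u'),\qquad g(v)-\e\le g(v')+\e
\]
for all corners $(x_i,v)$ and $(x_j,v')$ with $i\le j$. The distance is the least $\e\ge0$ satisfying these conditions, their counterparts on $\Y$, and the fixed conditions. It therefore has one of the stated forms.

For hardness it suffices to take $d=1$. Given positive integers $a_1,\dots,a_r$ in unary, with sum $kB$, it is NP-complete to decide whether they split into $k$ groups of sum $B$ \cite{GJ}. Let $\X$ have a root at height $2$ with $r$ children at height~$0$, of which the $i$th has $a_i$ leaves at height~$-3$. Let $\Y$ have a root at height $3$ with $k$ children at height~$1$, each having $B$ leaves at height~$-2$.

A splitting gives a coupling of cost~$1$, as follows. Match the leaf edges according to the groups, shifting heights by~$1$. Relate the $j$th child in $\Y$ to all the root edges of $\X$ in group~$j$. Relate the root of $\X$ to all the root edges of~$\Y$.

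Conversely, take a coupling of cost at most~$1$. Each leaf of $\X$ is related to a leaf of~$\Y$. The row of that leaf is connected and lies at height at most~$-1$, so it contains no second leaf of~$\X$. This gives a bijection of leaves. The subtree below a child in $\X$ has a connected image at height at most~$1$, which must lie below a single child in~$\Y$. This gives a splitting.
\end{proof}

\subsection{Approximation for Reeb spaces}

\begin{thm}
\label{thm:approx}
For piecewise linear maps $f,g$ from compact polyhedra to $\R^d$, the distance $\dU(f,g)$ is the infimum of the costs of polyhedral couplings. For rational input it can be computed to any prescribed additive error.
\end{thm}

\begin{proof}
Subdivide until each simplex has image of diameter at most~$\delta$, and apply the graph principle to the simplices. This couples $f$ and $g$ to graphs $f_1$ and $g_1$ by polyhedra of cost at most~$2\delta$. Thus $|\dU(f,g)-\dU(f_1,g_1)|\le4\delta$, and the second distance can be approximated by bisection using Theorem~\ref{thm:NP}. Composing the two couplings with an optimal polygonal coupling of $f_1$ and $g_1$ gives a polyhedral coupling of cost at most $\dU(f,g)+8\delta$.
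\end{proof}

\subsection{Undecidability for Reeb spaces}

The proof of Theorem~\ref{thm:normal} used the fact that connected subsets of an edge are convex. In higher dimensions this fails, and so does the conclusion.

\begin{thm}
\label{thm:undecidable}
Fix $d\ge45$. No algorithm decides, for rational piecewise linear maps $f,g$ from compact polyhedra to~$\R^d$, whether $\dU(\RR f,\RR g)\le1$.
\end{thm}

We build two spaces in which any cheap coupling must contain a certain pair of points. Connectedness of a row then forces a second pair, connectedness of a column forces a third, and so on forever. The successive pairs trace the run of a machine. The first lemma supplies the machine, and the second supplies the forcing mechanism.

\begin{lemma}
\label{lem:machine}
From a two-counter machine one can compute a connected compact rational polyhedron $D\subseteq\R^3$, a continuous rational piecewise linear map $\Phi:D\to\R^3$, and a rational point $p\in D$, such that:
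\begin{itemize}
\item if the machine halts from empty counters, some iterate $\Phi^k(p)$ lies outside $D$;
\item otherwise there is a continuum $S\subseteq D$ with $p\in S$ and $\Phi(S)=S$.
\end{itemize}
\end{lemma}

\begin{proof}
Add a new initial state $0$ that decrements the first counter until it is zero and then starts the machine. Encode state $i$ with counters $a,b$ by the point $(2i+2^{-a},2^{-b},1)$. Let $p$ encode state $0$ with empty counters.

For each non-halting state $i$, consider the four sets $(2i+J)\times J'\times\{1\}$, where each of $J,J'$ is $[0,\frac12]$ or~$\{1\}$. All these sets are disjoint. On each of them, one step of the machine is given by a rational linear map of~$\R^3$. Let $D$ be the cone from the origin over their union, and let $\Phi$ act by these linear maps. The cones meet only at the origin, so $\Phi$ is continuous.

The code of a halting configuration is outside~$D$. If the machine does not halt, let $O$ consist of the orbit of $p$ and the codes of state $0$ with counters $(a,0)$, for all $a\ge0$. Then $\Phi(O)=O$, and we take for $S$ the cone over the closure of~$O$.
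\end{proof}

Next we define two wheels $G_0$ and $G_1$, each with three spokes. Indices $k$ are taken modulo~$6$, and $G_k$ means $G_{k\bmod2}$. Each wheel has a rim $\R/6\mathbb Z$ and a hub, which we call $h$ in both cases. The \emph{foot} $a_k$ is the point $k$ on the rim of~$G_k$. It is joined to the hub by a spoke $s_k$ of length~$2$. The half of this spoke at the foot is $s_k^-$, and the half at the hub is~$s_k^+$. We use the path metric and regard the wheels as unions of unit edges. Writing arcs of the rim as intervals, put
\[
N_k=[k-1,k+1]\cup s_k^-\cup s_{k+2}^+\ \subseteq G_k,
\qquad
P_k=[k-1,k+1]\cup s_{k+1}\ \subseteq G_{k+1}.
\]
Thus $P_k$ is a path from $a_{k-1}$ through $a_{k+1}$ to the hub. The set $N_k$ has two components, one containing $a_k$ and one containing the hub. The sets $N_k$ cover both wheels.

Let $C$ be the relation between $G_0$ and $G_1$ that relates each hub to the whole of the other wheel, and relates all of $N_k$ to all of $P_k$, for every~$k$. For $\alpha$ in either wheel, write $C(\alpha)$ for the set of points related to it.

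\begin{lemma}
\label{lem:wheel}
Each $C(\alpha)$ is a connected union of unit edges containing the hub. In $C_k=C(a_k)$, the point $a_{k+1}$ separates $a_{k-1}$ from the hub. If $\dist(\alpha,a_k)<1$, then $C(\alpha)\subseteq C_k$.
\end{lemma}

\begin{proof}
If $\alpha$ is a hub, then $C(\alpha)$ is the other wheel. Otherwise $C(\alpha)$ is the union of the $P_k$ with $\alpha\in N_k$ and the $N_l$ with $\alpha\in P_l$. At least one path $P_k$ occurs, and each contains the hub. Since $P_l\subseteq N_{l-1}\cup N_{l+1}$, whenever $N_l$ occurs so does $P_{l-1}$ or $P_{l+1}$. Both of these contain~$a_l$, so both components of $N_l$ are joined to the hub. This proves the first claim.

For the second, we compute
\[
C_k=P_k\cup N_{k-1}\cup N_{k+1}=[k-2,k+2]\cup s_{k+1}\cup s_{k-1}^-\cup s_{k+3}^+ .
\]
The only complete spoke in this set is $s_{k+1}$. For the third, any union of closed unit edges that contains $\alpha$ also contains~$a_k$.
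\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Halting of two-counter machines from empty counters is undecidable \cite{Minsky}. Given a machine, take $D,\Phi,p$ from Lemma~\ref{lem:machine}. We construct $f,g$ with $\dU(f,g)\le1$ if and only if the machine does not halt.

\medskip
{\it Step 1: The spaces.}
Let $G_k^+$ be $G_k$ with a pendant unit edge attached at each foot. Let $\X_1=D\times G_1^+$. Let $\X_0$ be $D\times G_0^+$ with one extra arc $[0,1]$, the \emph{whisker}, attached by its endpoint $0$ at $(p,a_0)$. Again $\X_k$ means $\X_{k\bmod2}$.

A point $\xi\in\X_k$ has a \emph{datum} $x(\xi)\in D$ and a \emph{position} $\alpha(\xi)\in G_k$, obtained by collapsing the pendant edges and the whisker. Let $\lambda(\xi)\in[0,1]$ be its distance from the foot along a pendant edge, and let $\omega(\xi)\in[0,1]$ be its coordinate on the whisker. Both are zero elsewhere. All these functions are continuous and piecewise linear.

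\medskip
{\it Step 2: The maps.}
Call a pair consisting of one point from each space \emph{allowed} if it satisfies all of the following, where its points are named so that $\xi\in\X_k$ and $\eta\in\X_{k+1}$:
\begin{align}
\dist(\alpha(\eta),C_k)&\le L\dist(\alpha(\xi),a_k)
&&(0\le k\le5),\label{c1}\\
\|x(\eta)-\Phi(x(\xi))\|&\le L\bigl(\dist(\alpha(\xi),a_k)+\dist(\alpha(\eta),a_{k+1})\bigr)
&&(0\le k\le5),\label{c2}\\
\dist(\alpha(\eta),h)&\le L\,(1-\lambda(\xi))
&&(k=0,1),\label{c3}\\
\dist(\alpha(\eta),a_1)&\le L\,(1-\omega(\xi))
&&(k=0).\label{c4}
\end{align}
Here $L\ge2$ is an integer at least twice as large as any value of any left-hand side. So a condition holds automatically once the factor multiplying $L$ is at least~$\frac12$.

Each instance of \eqref{c2} amounts to six scalar inequalities. Altogether there are $6+36+2+1=45$ inequalities. Each can be written as $u_i(\xi)\le v_i(\eta)$ with $\xi\in\X_0$ and $\eta\in\X_1$, where $u_i$ and $v_i$ are rational piecewise linear functions. Choose a positive integer $L'$ bounding all $|u_i(\xi)-v_i(\eta)|$, and define coordinates
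\[
f_i=1+u_i/L',\qquad g_i=v_i/L'.
\]
Any further coordinates are zero. Since $f_i(\xi)-g_i(\eta)\ge0$ always, a pair is allowed exactly when $\|f(\xi)-g(\eta)\|\le1$. By the limit principle, $\dU(f,g)\le1$ exactly when some coupling consists of allowed pairs.

\medskip
{\it Step 3: A coupling runs the machine forever.}
Let $Z$ be such a coupling. We show by induction on $k\ge1$ that $Z$ contains a pair with positions $a_{k-1}$ and $a_k$, in which the second point has datum~$\Phi^k(p)$.

The tip of the whisker has position $a_0$ and datum~$p$. Any partner of it has position $a_1$ by \eqref{c4}, and then datum $\Phi(p)$ by \eqref{c2}. This is the case $k=1$.

Assume the claim for~$k$. Let $A\subseteq\X_k$ consist of all points with position $a_k$ and datum $\Phi^k(p)$. It is a copy of a pendant edge, possibly together with the whisker, so it is connected. By Lemma~\ref{lem:conn}, the positions of the partners of $A$ form a connected set. This set lies in $C_k$ by \eqref{c1}. It contains $a_{k-1}$ by induction, and it contains the hub by \eqref{c3} applied to the tip of the pendant edge. By Lemma~\ref{lem:wheel} it contains~$a_{k+1}$. A partner with that position has datum $\Phi^{k+1}(p)$ by \eqref{c2}.

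Every iterate of $p$ is thus the datum of a point, and so lies in~$D$. The machine does not halt.

\medskip
{\it Step 4: An infinite run gives allowed pairs.}
Suppose the machine does not halt, and take $S$ from Lemma~\ref{lem:machine}. For $0\le t\le1$, let $\gamma(t)\in D\times G_1$ have datum $\Phi(p)$ and lie on the spoke $s_1$ at distance $2(1-t)$ from~$a_1$. Let $Z$ be the union of three closed sets:
\begin{itemize}
\item
$Z_1$ consists of the pairs in which $\omega=0$ and at least one position is a hub;
\item
$Z_2$ consists of the pairs in $(S\times G_0)\times(S\times G_1)$ whose positions are related by $C$ and which satisfy \eqref{c2};
\item
$Z_3$ consists of the pairs $(w,\gamma(t))$ with $w$ on the whisker and $0\le w\le t\le1$.
\end{itemize}

All these pairs are allowed. For $Z_1$, use the facts that the hub belongs to each $C_k$ in its wheel, has $\lambda=0$, and is at distance $2$ from each foot. For $Z_2$, condition \eqref{c1} follows from Lemma~\ref{lem:wheel}, while \eqref{c3} and \eqref{c4} are automatic.

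For $Z_3$, the conditions that are not automatic are \eqref{c1} with $k=0,1$, \eqref{c2} with $k=0$, and \eqref{c4}. The first two hold because $s_1\subseteq C_0$ and $a_0\in C_1$. The third holds because the data are $p$ and $\Phi(p)$. The last reads $2(1-t)\le L(1-w)$.

\medskip
{\it Step 5: These pairs form a coupling.}
We call rows and columns \emph{fibers}. The fiber over a point $w>0$ of the whisker is the arc $\gamma([w,1])$. Over any other point, the fiber of $Z_1$ is connected and contains $D\times\{h\}$.

Consider the fiber of $Z_2$ over $(x,\alpha)$, where $x\in S$. It is a subset of $S\times C(\alpha)$; let $F_\beta\subseteq S$ be its slice over $\beta\in C(\alpha)$. We have $F_\beta=S$ unless $\alpha$ is within $\frac12$ of a foot $a_k$ and $\beta$ is within $\frac12$ of $a_{k+1}$ or~$a_{k-1}$. In that case only one instance of \eqref{c2} matters, and $F_\beta$ grows as $\beta$ moves away from the foot. Moreover $F_\beta$ is nonempty. Near $a_{k+1}$ it contains $\Phi(x)$, and near $a_{k-1}$ it contains any preimage of $x$ in~$S$. Here we use $\Phi(S)=S$.

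Every unit edge of $C(\alpha)$ has an endpoint that is not a foot. Over that endpoint the slice is the connected set~$S$, and any point of the fiber over the edge can slide there with its datum fixed. So the fiber is connected over each unit edge. It is nonempty over each vertex and $C(\alpha)$ is connected, so the whole fiber of $Z_2$ is connected. It contains $S\times\{h\}$ and hence meets the fiber of~$Z_1$.

Finally, the fiber of $Z_3$ over $\gamma(t)$ is a piece of the whisker containing $(p,a_0)$, and that point lies in the fiber of $Z_2$ over $\gamma(t)$. The fiber of $Z_3$ over $(p,a_0)$ is contained in that of~$Z_2$. Thus every fiber of $Z$ is nonempty and connected, and $\dU(f,g)\le1$.
\end{proof}

\begin{cor}
\label{cor:wild}
There are rational piecewise linear maps to $\R^{45}$ that have an optimal coupling but no optimal polyhedral coupling.
\end{cor}

\begin{proof}
For given $f,g$ and $N$, consider the statement that some union of $N$ simplices is a coupling of cost at most~$1$. It is a first-order sentence over the reals, because connectedness of a finite union of compact convex sets depends only on which pairs intersect. So it is decidable, by Tarski's theorem. If optimal polyhedral couplings always existed, then trying $N=1,2,\dots$ would recognize every instance with $\dU(f,g)\le1$. By the preceding proof, the non-halting machines would then be recursively enumerable, which they are not.
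\end{proof}

\section{Discussion}

These results give a reason to prefer interleavings as the dimension grows. For Reeb graphs, the decision problems for the best stable distance and for the interleaving distance both lie in NP. For Reeb spaces, the best stable distance can encode an unbounded computation, yet it never improves on the interleaving distance by more than a factor of five.

\paragraph{Higher dimensions.}
We have not tried to minimize the number $45$. The case of most practical interest is $d=2$, and it remains open. The construction stores two counters and a position independently, so reaching the plane would take a different idea. It also uses the maximum norm, and we have not treated the Euclidean one.

\paragraph{Non-constructibility.}
Non-constructible objects arise here in two ways from constructible data. They are the limits of Cauchy sequences of Reeb graphs, and Corollary~\ref{cor:wild} shows that optimal couplings of polyhedra can fail to be polyhedral. On the other hand, graphs are dense over every $\R^d$. So a stable invariant of locally connected Reeb spaces is determined by its values on graphs. In particular, no such invariant can certify homology above degree one in a way that survives all small changes in~$\dU$.

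\paragraph{Simplification.}
Theorem~\ref{thm:realize} separates the choice of a simplified graph from its realization. One may choose any graph without short cycles, and the given function on a manifold of dimension at least three can then be adjusted to match it at essentially the least conceivable cost. The tubes may add topology to individual levelsets, so the theorem simplifies the Reeb graph only. The proof does not apply to surfaces, where a tube can disconnect a wall.

\paragraph{Computational complexity.}
The exact algorithm for graphs enumerates certificates and takes exponential time. Since there are only quadratically many candidate values and the certificates have quadratic size, it would be worth testing how far general-purpose solvers can go on Reeb graphs from applications.

\end{document}
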